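# A short proof that fillers generate the category of orientals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Steiner proved that every morphism between Street's orientals can be built from simplicial operators by fillers and pastings. Hence the category of orientals is the closure of the simplex category under fillers and composition. We prove this by a single short induction. A two-case lemma replaces the case analyses for the positivity of the factors, and no preliminary results on the support of a morphism are needed.

## 1. The theorem

We write a non-decreasing map $f\colon\{0,\dots,m\}\to\{0,\dots,n\}$ as a word $(f_0,\dots,f_m)$, with *entry* $f_i$ in *position* $i$. These words form the set $\Delta(m,n)$. Let $\mathbb Z\Delta(m,n)$ be the free abelian group on $\Delta(m,n)$. Composition is written as juxtaposition and extended bilinearly. The *terms* of $x\in\mathbb Z\Delta(m,n)$ are the words with nonzero coefficient, and its *mass* $|x|$ is the sum of its coefficients.

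For $a\in\Delta(q,m)$ and **injective** $b\in\Delta(q,n)$, let
$$x(a\to b)=\text{the coefficient of }b\text{ in }xa .$$
This is the sum of the coefficients of the terms $f$ of $x$ with $fa=b$. It is zero if $a$ is not injective. Call $x$ *positive* if all the numbers $x(a\to b)$ are nonnegative, and put
$$\mathcal O(m,n)=\{x\in\mathbb Z\Delta(m,n): x\text{ is positive and }|x|=1\}.$$
These sets form Steiner's category of orientals $\mathcal O$ [3]. Their elements correspond to the strict $\omega$-functors $\mathcal O_m\to\mathcal O_n$ between Street's orientals [1]. The proof does not use this interpretation, which we justify in the appendix.

Let $\partial_i$ and $\epsilon_i$ be the linear operators that respectively delete and repeat the entry in position $i$. If $x,y\in\mathbb Z\Delta(m,n)$, $0\le i<m$ and $\partial_ix=\partial_{i+1}y$, their *filler* and *pasting* are
$$x\mathbin{\triangledown_i}y=\epsilon_{i+1}x-\epsilon_i\epsilon_i\partial_ix+\epsilon_iy,
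\qquad
x\vee_iy=x-\epsilon_i\partial_ix+y .$$
By the simplicial identities, the faces $\partial_i,\partial_{i+1},\partial_{i+2}$ of $x\mathbin{\triangledown_i}y$ are $y$, $x\vee_iy$ and $x$ respectively.

Let $S_n$ be the closure of $\bigcup_m\Delta(m,n)$ under fillers and pastings.

**Theorem** (Steiner [3, Theorems 5.13 and 5.14]). *For every $n$ we have $S_n=\bigcup_m\mathcal O(m,n)$. The category $\mathcal O$ is the closure of $\Delta$ under fillers and composition.*

### Previous proofs

The original proof [3] begins with four propositions on coefficient sums and extreme entries (5.5–5.8). It then constructs three kinds of factorisation (5.9–5.11) and checks the positivity of the factors in more than a dozen cases.

The simplest earlier proof that I know is Steiner's second one [4, §4]. It first proves a support theorem for chain maps (Theorem 4.1). It then constructs factors of varying dimensions, computes their terminus, rank and corank, and reassembles them using two families of iterated filler operations. This also gives canonical forms, from which Steiner deduces a freeness theorem.

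Maehara [5] and Gagna, Ozornova and Rovelli [6] build on [3] and [4], respectively, to prove homotopical theorems about nerves of orientals and cones. We do not reprove those results or the freeness theorem.

### What is new

The contribution is a simpler proof of the full theorem. It rests on two points.

1. **A mixing lemma** (Lemma 2). Under a simple hypothesis, the two summands of a positive element $c+w$ can be reindexed *by different maps* without losing positivity. This makes all the factors positive at once. The factors are given by one formula and have the same dimension, so iterated filler operations are not needed.
2. **A stronger induction hypothesis** (Proposition 3). We treat all nonzero positive elements of mass *at most* one. The induction then supplies the facts that were previously obtained from [3, 5.5–5.8] or [4, Theorem 4.1].

The other ingredients are known. Splitting off a cone is Steiner's idea, and the elements $v_p$ below appear in his proof of [4, Theorem 4.11]. When $r=m$, the pastings in Step 3 are those of [3, 5.10–5.11]. The elementary facts in Lemma 1 come from [3, 4], with parts (c) and (d) in the form given by Maehara [5, §1.2]. All of these are proved here, and Sections 2 and 3 rely on no cited result.

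## 2. Two lemmas

Three formulas follow directly from the definitions:
$$|x|=\sum_{s=0}^n x(i\to s)\quad\text{for each position }i, \tag{1}$$
$$(x\varphi)(a\to b)=x(\varphi a\to b)\quad\text{for }\varphi\text{ in }\Delta, \tag{2}$$
$$(xy)(a\to b)=\sum_{e\text{ injective}}y(a\to e)\,x(e\to b). \tag{3}$$
By (2), faces and degeneracies of positive elements are positive. By (3) and $|xy|=|x||y|$, the sets $\mathcal O(m,n)$ form a subcategory of $\mathbb Z\Delta$ containing $\Delta$.

**Lemma 1.**

(a) *$\mathcal O$ is closed under fillers and pastings. Hence every element of $S_n$ is positive and has mass $1$.*

(b) *$S_{n-1}\subseteq S_n$, and appending the entry $n$ to every term maps $S_n$ into itself.*

(c) *Let $u\in\mathbb Z\Delta(m,n)$ and $0\le p\le m-2$. If every term $f$ of $u$ has $f_p=f_{p+1}$ or $f_{p+1}=f_{p+2}$, then $u=\partial_{p+2}u\mathbin{\triangledown_p}\partial_pu$.*

(d) *For all $c,w\in\mathbb Z\Delta(m,n)$ and $0\le p<m$,*
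$$c+w=(\epsilon_p\partial_{p+1}c+w)\vee_p(c+\epsilon_p\partial_pw).$$

*Proof.* (a) Let $z=x\mathbin{\triangledown_i}y$ with $x,y$ in $\mathcal O$. Clearly $|z|=1$. If $a$ omits $i$ or $i+2$, then $z(a\to b)\ge0$ because $\partial_iz=y$ and $\partial_{i+2}z=x$ are positive. If $a$ contains both, then $\epsilon_i\epsilon_i\partial_ix$ contributes nothing to $z(a\to b)$, since its terms have equal entries in positions $i$ and $i+2$. The other two summands of $z$ are positive. So $z$ is in $\mathcal O$, and so is its face $x\vee_iy$.

(b) The inclusion is clear. Appending $n$ is linear, takes words to words, and commutes with the operators $\partial_i$ and $\epsilon_i$ at the existing positions. It therefore preserves fillers and pastings.

(c) The filler is defined because $\partial_p\partial_{p+2}=\partial_{p+1}\partial_p$. Both sides are linear in $u$. For a single word with entries $i,j,k$ in positions $p,p+1,p+2$, the claim reads
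$$(i,j,k)=(i,j,j)-(j,j,j)+(j,j,k),$$
which holds if $i=j$ or $j=k$.

(d) Both $\partial_p$ of the first factor and $\partial_{p+1}$ of the second equal $d=\partial_{p+1}c+\partial_pw$. The sum of the two factors is $c+w+\epsilon_pd$. ∎

**Lemma 2 (mixing).** *Let $c,w\in\mathbb Z\Delta(m,n)$ and $0\le r\le m$. Suppose that $c$ and $c+w$ are positive, and that $w(a\to b)\ge0$ whenever $a$ contains $r$. If $\varphi,\psi\in\Delta(m,m)$ satisfy $\psi(i)\in\{\varphi(i),r\}$ for all $i$, then $c\varphi+w\psi$ is positive.*

*Proof.* By (2),
$$(c\varphi+w\psi)(a\to b)=c(\varphi a\to b)+w(\psi a\to b).$$
If $\psi a$ contains $r$, both summands are nonnegative. Otherwise $\psi a=\varphi a$, and the sum is $(c+w)(\varphi a\to b)\ge0$. ∎

## 3. Proof of the theorem

**Proposition 3.** *If $x\in\mathbb Z\Delta(m,n)$ is nonzero and positive and $|x|\le1$, then $x\in S_n$. In particular $|x|=1$.*

*Proof.* Let $r=r(x)$ be the first position in which some term of $x$ has the entry $n$, with $r=m+1$ if there is none. We use induction on $m+n$ and, for fixed $m$ and $n$, downward induction on $r$.

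If $r=m+1$, then $n\geq 1$ and $x\in\mathbb Z\Delta(m,n-1)$, so $x\in S_{n-1}\subseteq S_n$ by induction.

Otherwise write $x=c+w$, where $c\ne0$ is the part of $x$ whose terms have $f_r=n$, and $w$ is the part whose terms have $f_r<n$. If $a$ contains $r$, then the equation $fa=b$ determines $f_r$, so each of $c(a\to b)$ and $w(a\to b)$ is either $x(a\to b)$ or $0$. Thus
$$c(a\to b)\ge0\quad\text{and}\quad w(a\to b)\ge0\qquad\text{whenever }a\text{ contains }r. \tag{4}$$
By (1) with $i=r$, both $|c|$ and $|w|$ are nonnegative. Their sum is $|x|\le 1$.

For $0\le p\le r$, let $\psi_p\in\Delta(m,m)$ send $p,p+1,\dots,r$ to $r$ and fix everything else. Put
$$v_p=c+w\psi_p ,$$
so that $v_r=x$. We show that $v_0,v_1,\dots,v_r$ lie in $S_n$.

**Step 1: $c\in S_n$.** If $r=0$, then $c$ is a nonzero integer multiple of $(n,\dots,n)$ with $0\le|c|\le1$, so $c=(n,\dots,n)$.

If $r>0$, then by the choice of $r$ we obtain $c$ by appending copies of $n$ to a nonzero $y\in\mathbb Z\Delta(r-1,n-1)$. We have $|y|=|c|\le1$ and
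$$y(a\to b)=x\bigl((a,r)\to(b,n)\bigr)\ge0 .$$
So $y\in S_{n-1}$ by induction, and $c\in S_n$ by Lemma 1(b).

In either case $c$ is positive and $|c|=1$ by Lemma 1(a). It follows that $|w|=0$.

**Step 2: $v_0=c$.** Suppose that all entries of $a$ are at least $r$. Every term $f$ of $c$ then has $fa=(n,\dots,n)$. Since $b$ is injective, it follows that $w(a\to b)=x(a\to b)\ge0$ unless $b=(n)$. In that remaining case $a=(i)$ with $i\ge r$, and
$$w(i\to n)=\sum_{s<n}x\bigl((r,i)\to(s,n)\bigr)\ge0 .$$
Hence $w\psi_0$ is positive, by (2). None of its terms has the entry $n$ in a position $\le r$, so if it were nonzero it would have mass $1$ by induction. Its mass is $|w|=0$, so $w\psi_0=0$.

**Step 3: if $0\le p<r$ and $v_p\in S_n$, then $v_{p+1}\in S_n$.** Let $\varphi_p\in\Delta(m,m)$ send $p+1$ to $p$ and fix everything else. Then $\epsilon_p\partial_{p+1}c=c\varphi_p$ and $\epsilon_p\partial_p(w\psi_{p+1})=w\psi_p$. So Lemma 1(d), applied to $c$ and $w\psi_{p+1}$, gives
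$$v_{p+1}=u_p\vee_pv_p,\qquad\text{where}\quad u_p=c\varphi_p+w\psi_{p+1}.$$
It suffices to show that $u_p\in S_n$. The maps $\varphi_p$ and $\psi_{p+1}$ agree outside $\{p+1,\dots,r\}$, and on that set $\psi_{p+1}$ has the value $r$. Therefore $u_p$ is positive, by (4) and Lemma 2. Its mass is $|c|+|w|=1$.

* If $p<r-1$, then the terms of $c\varphi_p$ have equal entries in positions $p,p+1$, and those of $w\psi_{p+1}$ have equal entries in positions $p+1,p+2$. By Lemma 1(c), $u_p$ is a filler of two of its faces. These lie in $\mathcal O(m-1,n)$, hence in $S_n$ by induction. So $u_p\in S_n$.
* If $p=r-1$, then $u_p=c\varphi_{r-1}+w$. The terms of $c$ have $f_{r-1}<n$ and those of $w$ have $f_r<n$, so no term of $u_p$ has the entry $n$ in a position $\le r$. Thus $r(u_p)>r$, and $u_p\in S_n$ by induction.

The three steps give $x=v_r\in S_n$. ∎

*Proof of the Theorem.* Lemma 1(a) and Proposition 3 give $S_n=\bigcup_m\mathcal O(m,n)$.

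Let $T$ be the closure of $\Delta$ under fillers and composition. Since $\mathcal O$ contains $\Delta$ and is closed under both operations, $T\subseteq\mathcal O$. A pasting is a face of a filler, and so is the composite of a filler with a morphism of $\Delta$. Hence $T$ contains every $S_n$, and $T=\mathcal O$. ∎

**Example.** Take
$$x=(0,1,1)-(1,1,1)+(1,2,3)-(1,3,3)+(1,3,4)\in\mathcal O(2,4).$$
Here $r=2$ and $c=(1,3,4)$. The proof gives $x=u_1\vee_1(u_0\vee_0c)$, where
$$u_0=(0,1)\mathbin{\triangledown_0}(1,4),\qquad u_1=(0,1,1)-(1,1,1)+(1,2,3).$$
The entry $4$ no longer occurs in $u_1$, to which the induction is applied next.

## Appendix. The identification with $\omega$-functors

For completeness we also prove the description of the morphisms between orientals given in [3, Theorems 4.1 and 4.2].

Let $K[n]$ be the chain complex of the $n$-simplex. It has a basis element $[b]$ in degree $q$ for each injective $b\in\Delta(q,n)$, the usual alternating boundary, and the augmentation sending each vertex to $1$. As in [3], the starting point is the following earlier result [2, Example 3.8, Theorem 5.11 and §6]:

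> The strict $\omega$-functors $\mathcal O_m\to\mathcal O_n$ correspond bijectively, and compatibly with composition, to the augmentation-preserving chain maps $K[m]\to K[n]$ that send basis elements to sums of basis elements.

Each $x\in\mathbb Z\Delta(m,n)$ induces, functorially, the chain map
$$x_*[a]=\sum_b x(a\to b)\,[b].$$
By (1), $x_*$ preserves the augmentation exactly when $|x|=1$. It sends basis elements to sums of basis elements exactly when $x$ is positive. So the following statement identifies $\mathcal O(m,n)$ with the set of $\omega$-functors $\mathcal O_m\to\mathcal O_n$. It is an instance of the Dold–Kan correspondence, but we prove it directly.

**Proposition 4.** *The map $x\mapsto x_*$ is an isomorphism from $\mathbb Z\Delta(m,n)$ to the group of chain maps $K[m]\to K[n]$.*

*Proof.* If $x_*=0$, then $x$ is positive of mass $0$, so $x=0$ by Proposition 3.

For surjectivity, note that if $a$ omits $m$, then the boundary of $[a,m]$ is $\pm[a]$ plus a combination of basis elements containing $m$. A chain map is therefore determined by its values on the basis elements containing $m$. It suffices to show that these values can be prescribed arbitrarily by an element of $\mathbb Z\Delta(m,n)$.

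Fix injective words $a=(a_0,\dots,a_q)$ with $a_q=m$ and $b\in\Delta(q,n)$, and put $a_{-1}=-1$. For $J\subseteq\{0,\dots,q-1\}$, let $f^J\in\Delta(m,n)$ have the entry $b_j$ in the positions $i$ with $a_{j-1}<i\le a_j$, except that for $j\in J$ its entry in position $a_j$ is $b_{j+1}$. Put
$$e=\sum_J(-1)^{\#J}f^J .$$
Let $[a']$ be a basis element containing $m$.

* If $a'$ omits some $a_j$, then $j<q$, and the summands of $ea'$ cancel in pairs on adding $j$ to $J$ or removing it.
* If $a'$ properly contains $a$, then no $f^Ja'$ is injective, since $f^J$ takes at most $q+1$ values.
* If $a'=a$, then $f^{\varnothing}a=b$, while for $J\ne\varnothing$ the word $f^Ja$ repeats the entry $b_{1+\max J}$.

Thus $e_*$ sends $[a]$ to $[b]$ and kills every other basis element containing $m$. Linear combinations of these elements $e$ realise all prescribed values. ∎

## References

[1] R. Street, *The algebra of oriented simplexes*, J. Pure Appl. Algebra 49 (1987), 283–335.

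[2] R. Steiner, *Omega-categories and chain complexes*, Homology Homotopy Appl. 6 (2004), 175–200; arXiv:math/0403237.

[3] R. Steiner, *Orientals*, in: Categories in Algebra, Geometry and Mathematical Physics, Contemp. Math. 431, Amer. Math. Soc., 2007; arXiv:math/0601383.

[4] R. Steiner, *The algebraic structure of the universal complicial sets*, J. Pure Appl. Algebra 216 (2012); arXiv:1009.3384.

[5] Y. Maehara, *Orientals as free weak $\omega$-categories*, arXiv:2102.09736.

[6] A. Gagna, V. Ozornova and M. Rovelli, *Nerves and cones of free loop-free $\omega$-categories*, arXiv:2103.01066.
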